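\documentclass[11pt]{article}
\usepackage{booktabs,fullpage,amsmath,amsthm,amssymb,microtype}
\usepackage[numbers]{natbib}
\usepackage[ruled]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{claim}{Claim}

\newcommand{\E}{\mathbb{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\score}{\mathrm{score}}
\newcommand{\poly}{\mathrm{poly}}

\title{Pipeline Interventions in Wide Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the pipeline intervention problem of Arunachaleswaran, Kannan, Roth and Ziani, a designer spends a budget $B$ on changing the transition probabilities of a layered Markov chain of width $w$ and depth $k$. The goal is to raise either the average reward or the reward of the worst-off population. Their algorithms take time exponential in $w$. We study networks of arbitrary width, and show that their approximability is governed by the budget. For every fixed $B$ we give an additive PTAS, at arbitrary width and depth, for social welfare and for both the ex-post and ex-ante maximin objectives. It rests on the fact that potentials of a Markov chain have uniform sparse approximations whose size does not depend on the chain. Under the Exponential Time Hypothesis, no such scheme exists for budgets that grow, however slowly. When all transitions can be modified there is a second tractable regime, which begins at a sharp threshold of two units of budget per layer. For $B\ge\beta k$ with $\beta>2$, we approximate all three objectives to within a factor arbitrarily close to $1-e^{-(1-2/\beta)}$. For $B=\beta k$ with $0<\beta<2$, it is NP-hard to tell whether the optimum is at least $1-\delta$ or at most $\delta$. If some transitions cannot be modified, such a gap is NP-hard already at depth four.
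\end{abstract}

\section{Introduction}

A school system that wants to improve the prospects of its students has many places in which to act. It can fund a preschool in one neighborhood, change which high school a given middle school feeds into, or open a route from a particular college to a particular employer. These choices interact. Sending more children to a school is worth more if that school has also been improved, and worth less if the same children would have been helped at a later stage anyway. The choices are also numerous: a description fine enough to name individual neighborhoods and institutions has thousands of positions at each stage.

Arunachaleswaran, Kannan, Roth and Ziani~\cite{AKRZ} modeled this as the \emph{pipeline intervention problem}. Individuals follow a Markov chain through $k$ layers of at most $w$ nodes, and collect a reward in the last layer. A designer may change the probabilities of the \emph{malleable} edges, by a total of at most $B$ in $\ell_1$ distance. The designer maximizes either the average reward (social welfare), or the expected reward from the worst starting node. The latter is evaluated either for a single intervention (ex-post maximin) or for a lottery over interventions (ex-ante maximin). They gave additive approximation schemes whose running time is exponential in $w$. They also showed that the ex-post objective is NP-hard to approximate in wide networks, by a reduction that uses non-malleable edges.

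This leaves the fine-grained pipelines above without an algorithm. It also leaves unanswered whether social welfare or the ex-ante objective is hard, and whether any of the objectives is hard to approximate when every edge is malleable. We answer these questions. Wide networks turn out to be tractable in two regimes, both described by the budget, and inapproximable between them.

\subsection{Overview of Our Results}

We scale rewards to lie in $[0,1]$. The following results hold for all three objectives, with no restriction on the width.
\begin{enumerate}
\item For every fixed budget there is an additive PTAS, at any depth and for any set of malleable edges (Theorem~\ref{thm:menu}). In fact we compute a polynomial-size list of feasible interventions that matches \emph{every} feasible intervention to within $\eps$ at \emph{every} node. When all edges are malleable, a budget of $2w$ already gives everyone the top reward, so bounded budget is a weaker assumption than bounded width.
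\item The form of this scheme cannot be improved. Under the Exponential Time Hypothesis (ETH), the exponent of the running time must grow with $B$ and with $1/\eps$. A multiplicative guarantee is NP-hard even for $B=1$ (Corollary~\ref{cor:optimal}).
\item When all edges are malleable, we find in polynomial time a single intervention of cost at most $CB+2(k-2)$ that achieves, up to an arbitrarily small error, a $1-e^{-C}$ fraction of the optimum for budget $B$, even if the optimum may randomize (Theorem~\ref{thm:large}). This gives a constant-factor approximation without overspending whenever $B\ge\beta k$ for a constant $\beta>2$.
\item The constant $2$ is exact. With all edges malleable, it is NP-hard to distinguish networks in which budget $\delta k$ achieves $1-\delta$ from networks in which budget $(2-\delta)k$ achieves at most $\delta$ (Theorem~\ref{thm:threshold}). With non-malleable edges, it is NP-hard to distinguish value $1$ from value $\delta$ at depth four, even if the budget may be exceeded by any constant factor (Theorem~\ref{thm:four}).
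\end{enumerate}

\begin{center}
\small
\begin{tabular}{lll}
\toprule
Budget & All edges malleable & General networks\\
\midrule
$B=O(1)$ & additive PTAS & additive PTAS\\
$B$ unbounded, $B\le\beta k$, $0<\beta<2$ & inapproximable & inapproximable\\
$B\ge\beta k$, $\beta>2$ & factor $1-e^{-(1-2/\beta)}-\eps$ & inapproximable\\
\bottomrule
\end{tabular}
\end{center}
For slowly growing budgets the negative entries assume ETH. We do not determine the best constant in the last row, or what happens at $\beta=2$ itself.

\subsection{Related Work}

The closest work is~\cite{AKRZ}, whose model and objectives we use. Its schemes are fully polynomial at constant width and allow any budget, so they are not subsumed by ours. Its hardness result gives a factor of $2$ for the ex-post objective at depth $17$, and larger constants at larger depths. Theorem~\ref{thm:four} gives every constant factor, for every objective, at depth four. A separate line of work asks how fairness guarantees compose across the stages of a pipeline~\cite{Bower,DI}.

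Optimizing a Markov chain over a set that couples the transitions of different states is also the policy evaluation problem for non-rectangular robust MDPs. It is strongly NP-hard for general polytopes~\cite{WKR}. Li, Kuhn and Sutter~\cite{LKS} give gradient methods for general sets, and Kumar et al.~\cite{Kumar} give a dual formulation and an evaluation algorithm for $L_p$ balls. Our hard instances have radii at which the nonnegativity of probabilities is a binding constraint. Appendix~\ref{app:general} extends our approximation scheme to chains with cycles.

Our first algorithm enumerates sparse approximations and solves a linear program for each. This plan is familiar from approximate equilibrium computation~\cite{LMM,ALSV,Barman}, and the sampling argument behind it is due to Maurey~\cite{Pisier}. Uniform approximation of $n$ coordinates normally costs $\log n$ samples, which leads to quasi-polynomial time. Our contribution is to remove that logarithm, using the classical maximum principle for potentials~\cite{KSK}, and to show that a linear test suffices for an objective of degree $k-1$.

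Our second algorithm reduces the problem to intercepting a random walk. Gutfraind, Hagberg and Pan~\cite{GHP} showed that interception is submodular and obtained a $1-1/e$ approximation for it. Convex programs with exponential detection probabilities come from search theory~\cite{Brown}, and the inequality we use to analyze ours is the usual one for coverage relaxations~\cite{GW}. What is new here is the reduction, and the proof that its overhead of $2$ per layer is necessary.

\section{Model}

The nodes are partitioned into layers $L_1,\dots,L_k$ with $k\ge 2$, each of size at most $w$. There are $n\le wk$ nodes, and those outside $L_k$ are called \emph{internal}. Every node of $L_t$ has an edge to every node of $L_{t+1}$. A \emph{transition rule} $M$ assigns to each internal node $x$ a probability distribution $M(x,\cdot)$ on the next layer. (This is the transpose of the convention in~\cite{AKRZ}.)

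An instance consists of an initial rule $M^0$, a set of malleable edges, a starting distribution $D_1$ on $L_1$, rewards $R:L_k\to[0,1]$ with maximum $1$, and a budget $B>0$. All data are rational. We allow equal rewards, since they can be merged by adding one non-malleable layer. The cost of a rule is
\[
c(M)=\sum_x c_x(M),\qquad c_x(M)=\sum_y\left|M(x,y)-M^0(x,y)\right|.
\]
Thus moving probability $p$ from one edge to another costs $2p$, and $c_x(M)\le 2$. The feasible set $\cF(B)$ is the polytope of rules that have cost at most $B$ and agree with $M^0$ on the non-malleable edges.

\subsection{Optimization Problems of Interest}

Let $V_M(x)$ be the expected reward of a walk that starts at $x$ and follows $M$. The social welfare, ex-post maximin and ex-ante maximin optima are
\begin{gather*}
OPT_{SW}=\max_{M\in\cF(B)}\ \sum_{j\in L_1}D_1(j)V_M(j),\qquad
OPT_{MM}=\max_{M\in\cF(B)}\ \min_{j\in L_1}V_M(j),\\
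OPT_{RMM}=\max_{Q}\ \min_{j\in L_1}\ \E_{M\sim Q}\left[V_M(j)\right],
\end{gather*}
where $Q$ ranges over distributions on $\cF(B)$. We always have $OPT_{MM}\le OPT_{RMM}\le OPT_{SW}$, with equality throughout if $|L_1|=1$.

\section{Algorithmic Preliminaries}\label{sec:prelim}

We describe an intervention by the amount of value that it injects at each node. For a function $f$ on the nodes and an internal node $x$, write
\[
(Mf)(x)=\sum_y M(x,y)f(y),\qquad \Delta_Mf=Mf-M^0f .
\]
Since $M(x,\cdot)$ and $M^0(x,\cdot)$ are both distributions,
\begin{equation}\label{eq:delta}
\|\Delta_Mf\|_1\le c(M)\|f\|_\infty,\qquad\text{and}\qquad |\Delta_Mf(x)|\le c_x(M)/2\ \text{ if }0\le f\le 1 .
\end{equation}

A \emph{charge} is a real function $g$ on the internal nodes. Its \emph{potential} $(G_Mg)(x)$ is the expected sum of $g$ over the internal nodes visited by a walk that starts at $x$ and follows $M$, including $x$ itself. We write $G=G_{M^0}$. No node is visited twice, so
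\begin{equation}\label{eq:green}
\|G_Mg\|_\infty\le\|g\|_1 .
\end{equation}
Finally, let $\Phi g=V_{M^0}+Gg$. This is the unique function $f$ that equals $R$ on $L_k$ and satisfies $f=M^0f+g$ at the internal nodes.

\begin{claim}\label{clm:identity}
For every rule $M$ we have $V_M=\Phi(\Delta_MV_M)$. If $f=R$ on $L_k$, then $V_M-f=G_M(Mf-f)$.
\end{claim}
\begin{proof}
The first identity holds because $V_M=MV_M=M^0V_M+\Delta_MV_M$ at the internal nodes. For the second, sum the increments of $f$ along a walk that follows $M$, and take expectations.
\end{proof}

\paragraph{Sparsifying a Potential}
By Claim~\ref{clm:identity} and~\eqref{eq:delta}, a feasible intervention adds to $V_{M^0}$ the potential of a charge of mass at most $B/2$. That charge may be spread thinly over all $n$ nodes. We show that a constant number of point charges produce almost the same potential everywhere.

\begin{lemma}[Maximum principle]\label{lem:max}
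If $g$ is supported on a nonempty set $S$, then $\|Gg\|_\infty=\max_{x\in S}|(Gg)(x)|$.
\end{lemma}
\begin{proof}
A walk collects no charge before it first visits $S$. By the strong Markov property,
\[
(Gg)(x)=\sum_{y\in S}\Pr\left[\text{the walk from $x$ first visits $S$ at $y$}\right](Gg)(y).
\]
The coefficients are nonnegative and sum to at most $1$.
\end{proof}

Let $\mathbf 1_x$ be the unit charge at $x$. For an integer $s\ge1$, let $\cS(s)$ be the set of charges $\frac{B}{2s}(Z_1+\dots+Z_s)$ in which each $Z_i$ is $0$ or $\pm\mathbf 1_x$ for an internal node $x$. Then $|\cS(s)|\le(2n+1)^s$.

\begin{lemma}\label{lem:sparse}
For every charge $g$ with $\|g\|_1\le B/2$, there is $\hat g\in\cS(s)$ with
\[
\|Gg-G\hat g\|_\infty\le B\sqrt{2\ln(2s)/s}.
\]
\end{lemma}
\begin{proof}
Draw $Z_1,\dots,Z_s$ independently. Each equals $\mathrm{sign}(g(x))\mathbf 1_x$ with probability $2|g(x)|/B$, and equals $0$ with the remaining probability. Then $\hat g=\frac B{2s}\sum_iZ_i$ has mean $g$. Let $\xi_1,\dots,\xi_s$ be independent uniform signs. The symmetrization inequality~\cite{BLM} gives
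\[
\E\|G\hat g-Gg\|_\infty\le\frac Bs\,\E\Big\|G\sum_i\xi_iZ_i\Big\|_\infty .
\]
Now fix the $Z_i$. Whatever the signs are, $\sum_i\xi_iZ_i$ is supported on one fixed set $S$ of at most $s$ nodes. By Lemma~\ref{lem:max}, the norm on the right equals $\max_{x\in S}|\sum_i\xi_i(GZ_i)(x)|$. Each of these sums has $s$ fixed coefficients in $[-1,1]$, by~\eqref{eq:green}. The maximal inequality for sub-Gaussian variables~\cite{BLM} bounds the expected maximum by $\sqrt{2s\ln(2s)}$. Some outcome of the sampling is at least as good as the expectation.
\end{proof}

\section{Welfare and Maximin Value Maximization with a Bounded Budget}

\subsection{An Enumeration Algorithm}

The algorithm guesses the whole value function, using Lemma~\ref{lem:sparse}. Given a guess $\hat f$, the charge that a rule $M$ would inject is $\Delta_M\hat f$, which is affine in $M$. So we can ask a linear program for a feasible rule whose charge approximately reproduces the guess. We will see that every rule that passes this test has a true value function close to the guess.

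For $\eps\in(0,1)$, set
\[
\eta=\frac{\eps}{2(1+B)^2},\qquad \lambda=\frac{8(1+B)^6}{\eps^2},\qquad s=\lceil 3\lambda\ln\lambda\rceil .
\]
Since $\lambda\ge8$ we have $2s\le\lambda^3$. Hence $s/\ln(2s)\ge\lambda$, and $B\sqrt{2\ln(2s)/s}\le\eta$.

\begin{algorithm}[ht]
\KwIn{An instance, and an accuracy $\eps$.}
\KwOut{A list of rules in $\cF(B)$.}
\For{every $\hat g\in\cS(s)$}{
Compute $\hat f=\Phi\hat g$.\\
By linear programming, look for $M\in\cF(B)$ with $\|\Phi(\Delta_M\hat f)-\hat f\|_\infty\le(1+B)\eta$.\\
If there is such a rule, add one to the list.
}
\caption{A List That Approximates Every Feasible Intervention.}\label{alg:menu}
\end{algorithm}

\subsection{Running Time and Guarantees}

\begin{theorem}\label{thm:menu}
Algorithm~\ref{alg:menu} solves at most $(2n+1)^s$ linear programs of polynomial size, where $s=\tilde O((1+B)^6/\eps^2)$ is independent of the width and the depth. For every $M^*\in\cF(B)$, its list contains a rule $M\in\cF(B)$ with $\|V_M-V_{M^*}\|_\infty\le\eps$.
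\end{theorem}

\begin{corollary}\label{cor:ptas}
For fixed $B$ and $\eps$, the social welfare, ex-post maximin and ex-ante maximin problems can be solved to additive error $\eps$ in polynomial time, on networks of arbitrary width and depth.
\end{corollary}
\begin{proof}
For the first two objectives, return the best rule in the list. For the third, find the best lottery over the list by linear programming. Replacing each rule of an optimal lottery by its match in the list costs every population at most $\eps$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:menu}]
Write $V^*=V_{M^*}$ and $g=\Delta_{M^*}V^*$. Then $V^*=\Phi g$ by Claim~\ref{clm:identity}, and $\|g\|_1\le B/2$ by~\eqref{eq:delta}. Lemma~\ref{lem:sparse} gives $\hat g\in\cS(s)$ such that $\hat f=\Phi\hat g$ satisfies $\|\hat f-V^*\|_\infty\le\eta$. We examine the iteration that tries this $\hat g$.

First, its linear program is feasible. By~\eqref{eq:delta} and~\eqref{eq:green},
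\[
\|\Phi(\Delta_{M^*}\hat f)-V^*\|_\infty=\|G\Delta_{M^*}(\hat f-V^*)\|_\infty\le B\eta ,
\]
so $M^*$ is a solution.

Second, let $M$ be any solution, and put $f=\Phi(\Delta_M\hat f)$. Then $\|f-\hat f\|_\infty\le(1+B)\eta$ and $f=R$ on $L_k$. At the internal nodes,
\[
Mf-f=\left(M^0f+\Delta_Mf\right)-\left(M^0f+\Delta_M\hat f\right)=\Delta_M(f-\hat f).
\]
Claim~\ref{clm:identity}, \eqref{eq:green} and~\eqref{eq:delta} now give
\[
\|V_M-f\|_\infty=\|G_M\Delta_M(f-\hat f)\|_\infty\le B(1+B)\eta .
\]
Adding the three errors, we get $\|V_M-V^*\|_\infty\le B(1+B)\eta+(1+B)\eta+\eta\le\eps$.

For the running time, $\Phi$ is an affine map whose coefficients are computed by backward induction. Both the test and the budget constraint are therefore polynomial-size systems of linear inequalities, the latter with one auxiliary variable per edge.
\end{proof}

\section{Welfare and Maximin Value Maximization with a Large Budget}

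Throughout this section all edges are malleable. Interventions are hard to choose because they can be complements: diverting people to a node pays off only if the route onward from it is also improved. We remove this effect by first buying one perfect route through the network. Once it exists, any diversion can be sent onto it, and diversions become substitutes.

\subsection{A Convex Programming Algorithm}

Fix a parameter $C>0$. Let $P$ denote the random path of a walk that follows $M^0$, and let $\ell(P)$ be one minus its reward. We have a variable $z_e$ for each edge with $M^0(e)>0$. For any vector $z$ indexed by these edges, write $z(P)=\sum_{e\in P}z_e$, and define
\[
U_z(x)=\E\left[\ell(P)\,e^{-z(P)}\ \middle|\ P\text{ starts at }x\right].
\]
This is a convex function of $z$. It satisfies $U_z(x)=\sum_yM^0(x,y)e^{-z_{xy}}U_z(y)$, so it and its gradient can be evaluated efficiently to any precision. For the maximin objectives we use the convex program
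\begin{equation}\label{eq:convex}
\max_z\ \min_{j\in L_1}\left(1-U_z(j)\right)\qquad\text{s.t.}\qquad 0\le z_e\le C\ \ \forall e,\qquad 2\sum_eM^0(e)z_e\le CB .
\end{equation}
For social welfare, the minimum is replaced by the average under $D_1$.

\begin{algorithm}[ht]
\KwIn{An instance with all edges malleable, a parameter $C$, and an accuracy $\delta$.}
Solve Program~\eqref{eq:convex} to additive error $\delta/2$, obtaining a feasible $z$.\\
For each $e$, choose a rational $p_e\le 1$ with $e^{-z_e}\le p_e\le e^{-z_e}+\delta/(2k)$.\\
Choose nodes $b_t\in L_t$ for $2\le t\le k$, with $R(b_k)=1$.\\
For $2\le t\le k-1$, send all the probability out of $b_t$ to $b_{t+1}$.\\
At every other internal node $x\in L_t$, keep probability $p_eM^0(e)$ on each outgoing edge $e$, and send the rest to $b_{t+1}$.
\caption{One Perfect Route, and Diversions onto It.}\label{alg:large}
\end{algorithm}

\subsection{Running Time and Guarantees}

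\begin{theorem}\label{thm:large}
Algorithm~\ref{alg:large} runs in time polynomial in the input size, $C$ and $\log(1/\delta)$. It returns a rule $M$ with $c(M)\le CB+2(k-2)$ and
\[
\min_{j\in L_1}V_M(j)\ge(1-e^{-C})\,OPT_{RMM}-\delta .
\]
Its social welfare version achieves welfare at least $(1-e^{-C})\,OPT_{SW}-\delta$, with the same bound on the cost.
\end{theorem}

\begin{corollary}\label{cor:large}
Suppose that all edges are malleable, and fix $\eps>0$. For each of the three objectives, the following can be achieved in polynomial time without exceeding the budget.
\begin{enumerate}
\item If $B\ge\beta k$ with $\beta>2$, value at least $(1-e^{-(1-2/\beta)}-\eps)\,OPT$.
\item If $k$ is fixed and $B$ is arbitrary, value at least $(1-1/e)\,OPT-\eps$.
\end{enumerate}
\end{corollary}
\begin{proof}
Take $C=1-2(k-2)/B$. Every node of $L_{k-1}$ can be given probability $\min(1,B/(2w))$ of reaching the top reward. So $OPT$ is at least this quantity, and $\delta$ can be absorbed into the ratio. This proves the first part. For the second, use Theorem~\ref{thm:large} with $\delta=\eps/2$ if $B\ge4k/\eps$, in which case $C\ge1-\eps/2$. Otherwise use Corollary~\ref{cor:ptas}.
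\end{proof}

Theorem~\ref{thm:large} also bounds the advantage of randomization, which was shown to be positive in~\cite{AKRZ}. For $B>2(k-2)$ it gives $OPT_{MM}\ge(1-e^{-C})OPT_{RMM}$ with $C=1-2(k-2)/B$, whatever the number of populations.

\begin{proof}[Proof of Theorem~\ref{thm:large}]
The objective of Program~\eqref{eq:convex} is concave and $k$-Lipschitz in the $\ell_\infty$ norm on an explicit polytope. The ellipsoid method therefore solves it in the stated time~\cite{GLS}.

The nodes $b_2,\dots,b_{k-1}$ cost at most $2$ each. The other nodes together cost at most $2\sum_eM^0(e)(1-p_e)\le2\sum_eM^0(e)z_e\le CB$. Every $b_t$ has value $1$, so backward induction gives
\[
1-V_M(x)\le\E\Big[\ell(P)\prod_{e\in P}p_e\Big]\le U_z(x)+\delta/2 ,
\]
where $P$ starts at $x$. It remains to show that the program has a good solution.

Let $Q$ be any lottery over $\cF(B)$. For $M'\in\cF(B)$, let $q^{M'}_e=\max(0,1-M'(e)/M^0(e))$ be the fraction of edge $e$ that $M'$ removes. Then $2\sum_eM^0(e)q^{M'}_e=c(M')\le B$, and $M'(e)\ge M^0(e)(1-q^{M'}_e)$. Summing over the paths from a node $j$,
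\[
1-V_{M'}(j)\ge\E\Big[\ell(P)\prod_{e\in P}(1-q^{M'}_e)\Big]\ge\E\left[\ell(P)\left(1-\min(1,q^{M'}(P))\right)\right].
\]
Let $q=\E_{M'\sim Q}[q^{M'}]$. Since $\E[\ell(P)]=1-V_{M^0}(j)$ and $\min(1,\cdot)$ is concave,
\[
\E_{M'\sim Q}[V_{M'}(j)]-V_{M^0}(j)\le\E\left[\ell(P)\min(1,q(P))\right].
\]
The vector $Cq$ is feasible for Program~\eqref{eq:convex}. Using $1-e^{-Ca}\ge(1-e^{-C})\min(1,a)$ for $a\ge0$, we obtain
\[
1-U_{Cq}(j)-V_{M^0}(j)=\E\left[\ell(P)(1-e^{-Cq(P)})\right]\ge(1-e^{-C})\left(\E_{M'\sim Q}[V_{M'}(j)]-V_{M^0}(j)\right).
\]
Hence $1-U_{Cq}(j)\ge(1-e^{-C})\,\E_{M'\sim Q}[V_{M'}(j)]$ for all $j$ at once. Taking $Q$ to be optimal for the objective in question completes the proof.
\end{proof}

\section{Hardness of Approximation}

Both of our reductions start from projection games. A \emph{projection game} consists of a bipartite multigraph $(\cU,\cV,\cE)$ without isolated vertices, alphabets $\Sigma_\cU$ and $\Sigma_\cV$, and a map $\pi_e:\Sigma_\cU\to\Sigma_\cV$ for each edge. A labeling satisfies $e=(u,v)$ if $\pi_e$ maps the label of $u$ to the label of $v$. The \emph{value} of the game is the largest fraction of edges that a labeling satisfies. We write $m=|\cE|$, and we use two known facts. For every constant $\eta>0$, consider the problem of distinguishing value $1$ from value at most $\eta$.
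\begin{itemize}
\item[(a)] This problem is NP-hard~\cite{ALMSS,Raz}.
\item[(b)] Under ETH, it cannot be solved in time $f(m)\cdot\poly(\text{input size})$ for any computable $f$.
\end{itemize}
Fact (b) comes from the theorem of Guruswami et al.~\cite{GLRSW}: under ETH, a constant-gap version of 2-CSP is not fixed-parameter tractable in the size of the constraint graph. One passes to the constraint--variable game and applies Rao's parallel repetition theorem~\cite{Rao}, whose rate does not depend on the alphabet.

An intervention will act as a fractional list of labels for $\cV$. For $\omega:\cV\times\Sigma_\cV\to[0,1]$, define
\[
\Lambda(\omega)=\frac1m\sum_{v,b}\deg(v)\,\omega(v,b),\qquad
\score_\omega(u)=\max_{a\in\Sigma_\cU}\ \frac1{\deg(u)}\sum_{e=(u,v)}\omega(v,\pi_e(a)).
\]
Let $u_1,\dots,u_m$ be the endpoints in $\cU$ of the $m$ edges, listed with multiplicity. The next lemma is the standard list-decoding argument.

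\begin{lemma}\label{lem:decode}
If the game has value at most $\eta$, then $\frac1m\sum_j\score_\omega(u_j)\le2\sqrt{\eta\Lambda(\omega)}$.
\end{lemma}
\begin{proof}
We may assume that $\Lambda=\Lambda(\omega)>0$. Let $\tau=\sqrt{\Lambda/\eta}$, and call $v$ heavy if $\sum_b\omega(v,b)>\tau$. At most a $\Lambda/\tau$ fraction of the edges have a heavy endpoint. Give each $u$ a label attaining its score. Give each non-heavy $v$ a random label that equals $b$ with probability at least $\omega(v,b)/\tau$. The expected fraction of satisfied edges is at least $\left(\frac1m\sum_j\score_\omega(u_j)-\Lambda/\tau\right)/\tau$, and it is at most $\eta$. Rearranging gives the claim.
\end{proof}

In both reductions, a \emph{desk} $(v,b)$ is a set of $\deg(v)$ nodes in one layer. These nodes lead to no reward unless the designer pays to redirect them. Given a rule $M$, we let $\omega(v,b)$ be the average of $c_x(M)/2$ over the desk. The total amount spent on one full collection of desks is then $2m\Lambda(\omega)$.

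\subsection{Networks with Non-Malleable Edges}

\begin{theorem}\label{thm:four}
For all constants $\delta>0$ and $C\ge1$, it is NP-hard to distinguish the following two cases for networks of depth four. In the first, some rule in $\cF(B)$ gives every population value $1$. In the second, every rule in $\cF(CB)$ has social welfare at most $\delta$.
\end{theorem}
\begin{proof}
Layer $L_1$ has nodes $1,\dots,m$, and $D_1$ is uniform. Layer $L_2$ is $\cU\times\Sigma_\cU$. Layer $L_3$ consists of one desk for each pair $(v,b)$. Layer $L_4$ has two nodes, with rewards $0$ and $1$.

Node $j$ initially moves to $(u_j,a_0)$ for a fixed label $a_0$, and its malleable edges are those to the nodes $(u_j,a)$. Node $(u,a)$ picks a uniformly random edge $e=(u,v)$ and moves to a uniformly random node of desk $(v,\pi_e(a))$. None of its edges is malleable. Desk nodes initially move to reward $0$, and both of their edges are malleable. We set $B=4m$.

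Given a labeling that satisfies all edges, redirect each node $j$ according to the label of $u_j$, and redirect the desk of each $v$ and its label to reward $1$. This costs at most $4m$ and gives everyone value $1$.

If the game has value at most $\eta$, take any $M\in\cF(CB)$. Then $\Lambda(\omega)\le2C$. Desk $(v,b)$ has average value $\omega(v,b)$, so $V_M(j)\le\score_\omega(u_j)$. By Lemma~\ref{lem:decode} the welfare is at most $2\sqrt{2C\eta}$, which is at most $\delta$ for small $\eta$.
\end{proof}

\subsection{Networks in Which Every Edge Is Malleable}

\begin{theorem}\label{thm:threshold}
For every constant $\delta>0$, it is NP-hard to distinguish the following two cases for networks with a single starting node and all edges malleable. In the first, some rule of cost at most $\delta k$ has value at least $1-\delta$. In the second, every rule of cost at most $(2-\delta)k$ has value at most $\delta$.
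\end{theorem}

In particular, for each $\beta\in(0,2)$, none of the three objectives can be approximated to any constant factor, or to any constant additive error below $1$, when $B=\beta k$ (unless $\mathrm P=\mathrm{NP}$). The overhead $2(k-2)$ in Theorem~\ref{thm:large} also cannot be lowered to $\beta k$, for any constant $C$.

\paragraph{The Reduction}
The difficulty is that the designer can now send anyone anywhere in the next layer. This defeats the previous construction, because all populations can be merged and sent to one desk. We respond in three ways. We spread the walk over many nodes, so that it is expensive to catch. We pose the $m$ choices one after another, so that they cannot be merged. And we make the route to every desk slightly risky, so that waiting for a desk is not a way to skip the remaining choices.

We may assume that $1/\delta\ge2$ is an integer. Set $T=1+48/\delta$, and choose $\eta$ with $8\sqrt{\eta(T+5)}\le\delta/16$. Choose $\gamma\le1/2$ so that $\exp(-\delta^3/(512\gamma))\le\delta$ and $r=\delta/\gamma^2$ is an integer. These are all constants. Let
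\[
k=r(mT+2)+3,\qquad N=\left\lceil\frac{32km}{\delta^2\gamma}\right\rceil,\qquad \zeta=\frac kN\le\frac{\delta^2\gamma}{32m}.
\]
Note that $rmT\le k\le rm(T+5)$.

A \emph{pool} has $N$ nodes in each of a range of consecutive layers. To \emph{enter} a pool means to move to a uniformly random one of its nodes in the next layer. Under $M^0$, each node of a pool enters that same pool, except in the pool's last layer. There, all of its nodes share one \emph{exit distribution}.

The network consists of the starting node, then $r$ identical \emph{rounds} of $mT+2$ layers, then a layer containing a \emph{final gate}, and then the reward layer. The starting node moves to the first gate of the first round, and the final gate moves to reward $1$. One pool, the \emph{dump}, occupies layers $2$ to $k-1$ and exits to reward $0$. We number the layers of a round $0,\dots,mT+1$, and call layers $(j-1)T,\dots,jT-1$ its $j$-th \emph{window}, for $j\le m$. Besides the dump, a round contains the following.
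\begin{enumerate}
\item \emph{Gates} $g_1,\dots,g_{m+2}$, which are single nodes. Gate $g_j$ lies in layer $(j-1)T$ for $j\le m+1$, and $g_{m+2}$ lies in layer $mT+1$. For $j\le m$, gate $g_j$ enters track $(j,a_0)$, where $a_0$ is a fixed label. Gate $g_{m+1}$ moves to $g_{m+2}$. Gate $g_{m+2}$ moves to the first gate of the next round, or to the final gate if there is no next round.
\item A \emph{track} $(j,a)$ for each $j\le m$ and $a\in\Sigma_\cU$. This is a pool occupying the last $T-1$ layers of window $j$. It exits to $g_{j+1}$ with probability $1-\gamma/m$. Otherwise it picks a uniformly random edge $e=(u_j,v)$ and enters waiting room $(v,\pi_e(a))$.
\item A \emph{waiting room} $(v,b)$ for each $v\in\cV$ and $b\in\Sigma_\cV$. This is a pool occupying layers $0,\dots,mT$. On exit it enters the dump with probability $\gamma$. Otherwise it moves to a uniformly random node of desk $(v,b)$.
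\item A desk $(v,b)$ in layer $mT+1$ for each pair. Its nodes enter the dump.
\end{enumerate}
The network has size polynomial in that of the game.

\paragraph{Formal Hardness Result}
Theorem~\ref{thm:threshold} follows from fact (a) and the next two lemmas.

\begin{lemma}\label{lem:yes}
If the game has value $1$, some rule of cost at most $\delta k$ has value at least $1-\delta$.
\end{lemma}
\begin{proof}
Fix a labeling that satisfies all edges. In every round, redirect $g_j$ to the track given by the label of $u_j$. Also redirect the desk of each $v$ and its label to the gate that follows the round. The cost is at most $4rm\le4k/T\le\delta k$. In each round the walk enters a waiting room with probability at most $\gamma$, and any room that it enters has a redirected desk. So it falls into the dump with probability at most $\gamma^2$ per round, and at most $r\gamma^2=\delta$ in total.
\end{proof}

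\begin{lemma}\label{lem:no}
If the game has value at most $\eta$, every rule of cost at most $(2-\delta)k$ has value at most $\delta$.
\end{lemma}

Fix such a rule $M$, and abbreviate $V=V_M$ and $c_x=c_x(M)$. Let $\mu_t$ be the largest value of a node in $L_t$. Each value is an average of values in the next layer, so $\mu_1\le\mu_2\le\dots\le\mu_k$. We will bound these maxima, which accounts for every place to which the designer could send the walk. The \emph{exit value} of a pool is the mean of $V$ under its exit distribution. The dump has exit value $0$.

\begin{claim}\label{clm:pool}
Consider a pool with exit value $h$. The average of $V$ over any layer of the pool is at most $h+\zeta$. If a node $x\in L_t$ enters the pool under $M^0$, then
\[
V(x)\le\tfrac{c_x}2\,\mu_{t+1}+\left(1-\tfrac{c_x}2\right)h+\zeta .
\]
\end{claim}
\begin{proof}
By~\eqref{eq:delta}, $V(y)\le(M^0V)(y)+c_y/2$ at every internal node. By backward induction, each node $y$ of the pool has
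\[
V(y)\le h+\frac{c_y}2+\frac1{2N}\sum_{y'}c_{y'},
\]
where $y'$ ranges over the nodes of the pool in later layers. Let $\nu$ be a measure of total mass $|\nu|$ on one layer of the pool, giving each node mass at most $1/N$. Then
\[
\sum_y\nu(y)V(y)\le|\nu|h+\frac{c(M)}{2N}\le|\nu|h+\zeta .
\]
The first statement is the case of uniform $\nu$. For the second, take $\nu(y)=\min(M(x,y),M^0(x,y))$, which has mass $1-c_x/2$. The rest of $M(x,\cdot)$ goes to nodes of value at most $\mu_{t+1}$.
\end{proof}

Let $\omega_i$ be the weights defined by the desks of round $i$. Call window $j$ of round $i$ \emph{exposed} if both of the following hold:
\begin{itemize}
\item in one of its first $T-1$ layers, the total amount spent is at most $2-\delta/2$;
\item $\score_{\omega_i}(u_j)\le1/4$.
\end{itemize}
Let $\phi_i$ be the fraction of the windows of round $i$ that are exposed.

\begin{claim}\label{clm:count}
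$\sum_i\phi_i\ge r\delta/16$.
\end{claim}
\begin{proof}
Among all $rm$ windows, the fraction that fail the first condition is at most
\[
\frac{(2-\delta)k}{(2-\delta/2)(T-1)rm}\le\Big(1-\frac\delta4\Big)\frac{T+5}{T-1}=\Big(1-\frac\delta4\Big)\Big(1+\frac\delta8\Big)\le1-\frac\delta8 .
\]
The desks cost $2m\sum_i\Lambda(\omega_i)\le2k$, so the average of $\Lambda(\omega_i)$ is at most $T+5$. By Lemma~\ref{lem:decode} and the concavity of the square root, the average score over all windows is at most $2\sqrt{\eta(T+5)}$. By Markov's inequality and the choice of $\eta$, at most a $\delta/16$ fraction of the windows fail the second condition.
\end{proof}

\begin{claim}\label{clm:round}
Let $\mu^-$ and $\mu^+$ be the largest values in the first layer of round $i$ and in the layer just after the round, respectively. If $\mu^+\ge\delta$, then $\mu^-\le(1-\delta\gamma\phi_i/32)\,\mu^+$.
\end{claim}
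\begin{proof}
We may assume that $\mu^-\ge(1-\gamma/2)\mu^+$, since otherwise the claim holds. Let $\mu^{(j)}$ be the largest value in the layer of $g_j$. Then
\begin{equation}\label{eq:near}
\tfrac34\mu^+\le(1-\gamma/2)\mu^+\le\mu^-=\mu^{(1)}\le\dots\le\mu^{(m+1)}\le\mu^+ .
\end{equation}
Put $\sigma=\gamma\mu^+/(4m)$. We have $\sigma\le\mu^+/8$, and $\zeta\le\delta\sigma/8$ because $\mu^+\ge\delta$.

We apply Claim~\ref{clm:pool} backward from the end of the round. Desk $(v,b)$ has average value at most $\omega_i(v,b)\mu^++\zeta$. So waiting room $(v,b)$ has exit value at most
\[
\gamma\zeta+(1-\gamma)\left(\omega_i(v,b)\mu^++\zeta\right)=(1-\gamma)\,\omega_i(v,b)\mu^++\zeta ,
\]
and its average value in any layer is at most $\omega_i(v,b)\mu^++2\zeta$.

Now let window $j$ be exposed. We check that every pool meeting this window has exit value at most $\mu^{(j+1)}-\sigma$. For the dump, this is immediate from~\eqref{eq:near}. For a waiting room, \eqref{eq:near} bounds the exit value by
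\[
(1-\gamma)\mu^++\zeta\le\mu^{(j+1)}-\gamma\mu^+/2+\zeta\le\mu^{(j+1)}-\sigma .
\]
For a track $(j,a)$, the bound on the score shows that the exit value is at most
\[
\Big(1-\frac\gamma m\Big)\mu^{(j+1)}+\frac\gamma m\Big(\frac{\mu^+}4+2\zeta\Big)
\le\mu^{(j+1)}-\frac\gamma m\Big(\frac34-\frac14-\frac14\Big)\mu^+=\mu^{(j+1)}-\sigma .
\]

Take one of the first $T-1$ layers of the window in which at most $2-\delta/2$ is spent. Every node $x$ of this layer enters one of these pools under $M^0$, and has $1-c_x/2\ge\delta/4$. All values in the next layer are at most $\mu^{(j+1)}$. Claim~\ref{clm:pool} therefore gives
\[
V(x)\le\mu^{(j+1)}-\delta\sigma/4+\zeta\le\mu^{(j+1)}-\delta\sigma/8 .
\]
This holds for the whole layer, so $\mu^{(j)}\le\mu^{(j+1)}-\delta\sigma/8$. Summing over the $\phi_im$ exposed windows and using~\eqref{eq:near} for the others, we get $\mu^-\le\mu^+-\phi_im\delta\sigma/8$, as claimed.
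\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:no}]
If $\mu^+<\delta$ for some round, then $\mu_1<\delta$ by monotonicity. Otherwise, Claims~\ref{clm:round} and~\ref{clm:count} give
\[
\mu_1\le\exp\Big(-\frac{\delta\gamma}{32}\sum_i\phi_i\Big)\le\exp\Big(-\frac{\delta^2\gamma r}{512}\Big)=\exp\Big(-\frac{\delta^3}{512\gamma}\Big)\le\delta .\qedhere
\]
\end{proof}

\subsection{Limits on Algorithms for Small Budgets}

\begin{corollary}\label{cor:optimal}
The following hold for each of the three objectives.
\begin{enumerate}
\item Under ETH, no algorithm achieves additive error $1/3$ in time $f(B)\cdot\poly(\text{input size})$ for a computable $f$. This is so for networks of depth four, and also for networks with all edges malleable.
\item For networks of depth four with $B=1$, there is no additive FPTAS and no constant-factor approximation unless $\mathrm P=\mathrm{NP}$. Under ETH, there is no additive scheme with running time $f(\eps)\cdot\poly(\text{input size})$.
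\end{enumerate}
\end{corollary}
\begin{proof}
The budget is $O(m)$ in both reductions, taking $B=k$ in the second. So the first part follows from fact (b).

For the second part, let $\rho=1/(4m)$ and modify the network of Theorem~\ref{thm:four} as follows. Each starting node and each desk node sends probability $1-\rho$ along a non-malleable route to a new node of reward $0$. It treats the remaining probability $\rho$ as before. Rules of the two networks correspond one to one, with costs multiplied by $\rho$ and the values of starting nodes multiplied by $\rho^2$. With budget $1$, the optimum is thus either $\rho^2$ or at most $\delta\rho^2$. A constant-factor approximation tells these cases apart when $\delta$ is small, and so does additive error $\rho^2/3$. Facts (a) and (b) finish the proof.
\end{proof}

We can enlarge either hard network without changing its optimum. In the first we add unreachable nodes to $L_2$, and in the second we prepend layers that contain a single node. Hence the gaps of Theorems~\ref{thm:four} and~\ref{thm:threshold} remain NP-hard for $B\le n^\alpha$, for every $\alpha>0$. Under ETH they remain hard for $B\le b(n)$, for every computable, nondecreasing and unbounded function $b$.

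\appendix
\section{A More General Model}\label{app:general}

The proof of Theorem~\ref{thm:menu} makes little use of the layers or of the shape of the budget constraint. Consider a Markov chain on $n$ states, some of which are terminal and carry rewards in $[0,1]$. Let $\cF$ be any polytope of transition rules, given by linear inequalities, such that $c(M)\le B$ for all $M\in\cF$. This allows edge-dependent prices, separate budgets for different stages, and constraints that tie edges together. Suppose that under $M^0$ and under every $M\in\cF$, a walk from any state visits each nonterminal state at most $\kappa$ times in expectation.

\begin{theorem}
In this setting, Theorem~\ref{thm:menu} holds for $\cF$ with $s=\tilde O((1+\kappa B)^6/\eps^2)$.
\end{theorem}
\begin{proof}
Count visits with multiplicity in the definition of $G_M$. Every walk terminates in finite expected time, so Claim~\ref{clm:identity} and Lemma~\ref{lem:max} hold with the same proofs, and $\Phi$ is computed by solving a linear system. Inequality~\eqref{eq:green} becomes $\|G_Mg\|_\infty\le\kappa\|g\|_1$. The error in Lemma~\ref{lem:sparse} is therefore multiplied by $\kappa$. Keep the set $\cS(s)$, and replace $B$ by $\kappa B$ in $\eta$, in $\lambda$ and in the tolerance of the linear program. The proof of Theorem~\ref{thm:menu} then goes through, with $\kappa B$ in place of $B$ in each error bound.
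\end{proof}

A chain with discount factor $\gamma$ fits this setting with $\kappa=1/(1-\gamma)$: at each step, stop with probability $1-\gamma$ and collect the reward of the current state. So for bounded $B/(1-\gamma)$, the worst-case normalized value of a fixed stationary policy has an additive PTAS over any polyhedral uncertainty set of total $\ell_1$ radius $B$, rectangular or not.

\end{document}
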